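\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Quantum cohomology of isotropic Grassmannians]
{Small quantum cohomology of isotropic Grassmannians:
a criterion for semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $k$ and all sufficiently large $N$, whether the
symplectic or orthogonal Grassmannian of isotropic $k$-planes in $\C^N$ has
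semisimple small quantum cohomology. It does if and only if its Fano index is
even and has no divisor in an explicit finite set of odd numbers. The condition
is necessary for all $N$, apart from the classical cases of lines and of
maximal subspaces, and it is sufficient for all $N$ when $k\le 3$. In
particular, for every $k$ there are infinitely many isotropic Grassmannians of
$k$-planes with semisimple small quantum cohomology. The proof computes the
tangent spaces of the quantum spectrum and uses the fact that the Chern roots
of the tautological bundle take values in algebraic integers of small height.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semisimplicity}
Let $X$ be a homogeneous Fano manifold of Picard rank one. Its small quantum
cohomology is a graded algebra over $\C[q]$, where the degree of $q$ is the
Fano index $\iota$ of $X$. We write $QH(X)$ for the specialization at a
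non-zero value of $q$. Because of the grading, the isomorphism class of $QH(X)$
does not depend on this value. The algebra $QH(X)$ is \emph{semisimple} if the
finite scheme $\Spec QH(X)$ is reduced.

Ordinary Grassmannians have semisimple quantum cohomology: the points of the
spectrum are sets of distinct roots of unity. On the other hand, Chaput,
Manivel and Perrin \cite{CMP} observed that the symplectic Grassmannian
$IG(2,6)$ does not. This raises the problem of deciding which homogeneous
spaces have semisimple small quantum cohomology. Chaput and Perrin \cite{CP}
settled a number of cases and left the others open. In this paper we treat the
classical groups.

\subsection{Isotropic Grassmannians}
\label{subsec:isotropic}
Throughout the paper, $X$ is one of the following Grassmannians of isotropic
$k$-planes:
\[
\begin{array}{c|c|c|c}
\text{type} & X & \text{range} & \iota \\ \hline
B & OG(k,2n+1) & 2\le k\le n-1 & 2n-k \\
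C & IG(k,2n) & 2\le k\le n-1 & 2n-k+1 \\
D & OG(k,2n) & 2\le k\le n-2 & 2n-k-1
\end{array}
\]
Note that $\iota>n>k$. All other homogeneous spaces of Picard rank one for the
classical groups are minuscule or cominuscule, and their quantum cohomology is
semisimple by \cite{CMP}.

\begin{definition}
\label{def:obstructing}
Let $d$ be a positive odd divisor of $\iota$ and write $k=dk_1+a$ with
$0\le a<d$. We call $d$ an \emph{obstructing divisor} of $X$ if $k_1$ is odd
and
\[
2\le a\le d-2 \quad\text{in types $B$ and $C$}, \qquad\qquad
a\neq 0 \quad\text{in type $D$}.
\]
\end{definition}

We set $n_0(k)=(2^{k+3})!$. We have not tried to make this number small.

\begin{theorem}[Theorem \ref{thm:main}]
If $QH(X)$ is semisimple, then $\iota$ is even and $X$ has no obstructing
divisor. The converse holds if $n\ge n_0(k)$, and it holds for all $n$ if
$k\le 3$.
\end{theorem}

An obstructing divisor is smaller than $k$. Hence for fixed $k$ the answer is
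eventually periodic in $n$, and $QH(X)$ is semisimple whenever $\iota$ is
large, even and free of odd prime factors less than $k$. The first families of
even index behave as follows.

\begin{corollary}
The algebras $QH(IG(3,2n))$ and $QH(OG(3,2n))$ are semisimple for all $n$ in
the above ranges. For $n\ge n_0(k)$ we have:
\[
\begin{array}{l|l}
X & \text{$QH(X)$ is semisimple} \\ \hline
IG(5,2n),\ OG(4,2n+1),\ OG(6,2n+1) & \text{always} \\
OG(5,2n) & \text{if and only if } n\not\equiv 0 \bmod 3 \\
IG(7,2n) & \text{if and only if } n\not\equiv 3 \bmod 5 \\
OG(7,2n),\ OG(8,2n+1) & \text{if and only if } n\not\equiv 4 \bmod 5 \\
IG(9,2n) & \text{if and only if } n\not\equiv 4 \bmod 7
\end{array}
\]
\end{corollary}

Our result falls short of a full classification. For each $k\ge 4$ it leaves
open the sufficiency of the criterion for finitely many $n$, although we
expect the criterion to hold there too. Exceptional groups and flag varieties
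of higher Picard rank are not considered.

\subsection{Plane curves and algebraic integers}
In types $B$ and $C$ we identify $\Spec QH(X)$ with the scheme of solutions of
\[
m(t)\,e(t)\,e(-t)=1-t^\iota e(t)-(-t)^\iota e(-t),
\]
where $e$ and $m$ are polynomials with constant term $1$, $\deg e\le k$, and
$m$ is even of degree at most $2(n-k)$. Type $D$ reduces to these cases.

\begin{theorem}[Propositions \ref{prop:tangent} and \ref{prop:immersed}]
Let $X$ be of type $B$ or $C$, and suppose that $n\ge n_0(k)$ or $k\le 3$. The
Zariski tangent space of $\Spec QH(X)$ at $(e,m)$ has dimension
\[
\min\left(\left\lfloor \frac{k-\deg e}{2}\right\rfloor,\
n-k-\frac{\deg m}{2}\right).
\]
\end{theorem}

A solution defines a plane curve $t\mapsto (t^\iota e(t),(-t)^\iota e(-t))$,
and we show that each of its first order deformations is a reparametrization.
Thus a non-reduced point comes either from a cusp of the curve or from a drop
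in the degrees. We study both phenomena through the Chern roots $x_i$, defined
by $e(t)=\prod_i(1-x_it)$. They are not roots of unity in general, but they are
algebraic integers all of whose conjugates have absolute value at most
$2^{k/\iota}$. For large $\iota$ this excludes cusps, and it shows that, when
$\iota$ is even, a drop in the degree of $e$ forces a cyclic symmetry on a
subset of the roots.

\subsection{Related work}
The following results are the closest to ours.
\begin{itemize}
\item
Chaput--Perrin \cite{CP} decided semisimplicity for adjoint and coadjoint
varieties, which covers $k=2$. They also deduced the non-semisimplicity of
further homogeneous spaces from the degrees of generators and relations. The
non-reduced point that we exhibit for odd $\iota$ is of the kind found there,
and we claim no novelty for it.
\item
Cruz Morales--Mellit--Perrin--Smirnov \cite{CMPS} showed that
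$\Spec QH(IG(2,2n))$ consists of one curvilinear non-reduced point and reduced
points.
\item
Galkin--Leung--Li--Xiong \cite{GLLX} used the cyclic symmetry given by the
grading to obtain necessary conditions for semisimplicity in terms of Betti
numbers. Obstructing divisors come from fixed points of the same symmetry.
\item
Li--Liu--Yu--Zhang \cite{LLYZ} proved that the \emph{big} quantum cohomology
of flag varieties is generically semisimple. That statement concerns a generic
deformation of $QH(X)$ and does not determine whether $QH(X)$ is semisimple.
\end{itemize}
To our knowledge, semisimplicity had not been proved for an infinite family in
the ranges of \S\ref{subsec:isotropic} with $k\ge 3$.

The only input from Gromov--Witten theory is the presentation of $QH(X)$ due
to Buch--Kresch--Tamvakis \cite{BKT}. The equations \eqref{eq:roots} for the
Chern roots are those predicted by the abelian/non-abelian correspondence
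\cite{BCFK}; see also \cite{GSZ}. Our treatment of vanishing sums uses
Dobrowolski's congruence \cite{Dob} in the way that Bombieri--Zannier
\cite{BZ} and Schmidt \cite{Sch} did in their proofs of Zhang's theorem
\cite{Zhang} on points of small height in tori.

\subsection{Plan of the paper}
In \S\ref{sec:qcoh} we rewrite the presentation of $QH(X)$ as one polynomial
identity. In \S\ref{sec:tangent} we compute the tangent spaces of its scheme of
solutions. In \S\ref{sec:roots} we study the arithmetic of the Chern roots.
In \S\ref{sec:criterion} we put these results together and obtain the
criterion.

\section{Quantum cohomology of isotropic Grassmannians}
\label{sec:qcoh}
This section describes $\Spec QH(X)$ as a scheme of pairs of polynomials. For
a rational function $f(t)$ we write $\bar f(t)=f(-t)$; a bar over a function
never denotes complex conjugation. We write $[f]_r$ for the coefficient of
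$t^r$ in a power series $f$.

\subsection{The presentation of Buch--Kresch--Tamvakis}
Let $\sigma(t)=1+\sum_i\sigma_it^i$, where $1\le i\le\iota-1$ in type $C$ and
$1\le i\le\iota$ in types $B$ and $D$. Define polynomials $s_r$ in the
variables $\sigma_i$ by $1/\sigma(t)=\sum_r s_rt^r$.

\begin{theorem}[{\cite[Theorems 1.5, 2.5, 3.5]{BKT}}]
\label{thm:BKT}
The small quantum cohomology of $X$ is the quotient of the polynomial ring
over $\C[q]$ in the $\sigma_i$, and in one more variable $\varepsilon$ of
degree $n-k$ in type $D$, by the relations $s_r=0$ for $k<r<\iota$ and
\begin{align*}
\text{type $C$:}\quad & [\sigma\bar\sigma]_{2r}=-2c\,[\sigma]_{2r-\iota}
 \quad (n-k<r\le n); \\
\text{type $B$:}\quad & s_\iota=c, \qquad [\sigma\bar\sigma]_{2r}=0
 \quad (n-k<r\le n); \\
\text{type $D$:}\quad & s_\iota=c, \qquad [\sigma\bar\sigma]_{2r}=0
 \quad (n-k<r<n), \\
& \varepsilon s_k=0, \qquad
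 [\sigma\bar\sigma]_{2(n-k)}=(-1)^{n-k}\varepsilon^2.
\end{align*}
Here $c=\pm q/2$ in type $C$ and $c=\pm 2q$ in types $B$ and $D$.
\end{theorem}

\begin{remark}
We explain the translation from \cite{BKT}. The class $\sigma_i$ is the $i$th
Chern class of the universal quotient bundle. It is a special Schubert class
or twice such a class, except that in type $D$ there are two special classes
of degree $n-k$, with sum $\sigma_{n-k}$ and difference $\varepsilon$. The
determinant $\det(\sigma_{1+j-i})_{1\le i,j\le r}$ equals $(-1)^rs_r$. In
types $B$ and $D$, the relations of degree $n<r\le\iota$ are written in
\cite{BKT} as alternating sums. By the identity $\sum_i\sigma_is_{r-i}=0$,
such a sum equals $\pm s_r/2$ modulo the relations of lower degree. In type
$D$, the two relations of degree $n$ that involve these determinants amount in
the same way to $s_n=\varepsilon s_k=0$.
\end{remark}

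From now on we specialize $q$ so that $c=(-1)^\iota$.

\subsection{A polynomial identity}
Let $\iota>k\ge 1$ be arbitrary integers and set
$l=\lfloor(\iota-k)/2\rfloor$. Consider polynomials
\[
e=1+e_1t+\dots+e_kt^k, \qquad m=1+m_2t^2+\dots+m_{2l}t^{2l}, \qquad
\varphi=t^\iota e.
\]

\begin{definition}
We denote by $Z(\iota,k)$ the closed subscheme of the affine space of pairs
$(e,m)$ defined by the identity
\begin{equation}
\label{eq:identity}
m\,e\,\bar e=1-\varphi-\bar\varphi .
\end{equation}
When $\iota-k$ is odd, we define $Z_D(\iota,k)$ by adjoining a coordinate
$\varepsilon$, adding the term $(-1)^{l+1}\varepsilon^2t^{2l+2}$ to $m$, and
imposing \eqref{eq:identity} together with $\varepsilon e_k=0$.
\end{definition}

\begin{proposition}
\label{prop:spectrum}
The schemes $Z(\iota,k)$ and $Z_D(\iota,k)$ are finite, non-empty and defined
over $\Q$. We have $\Spec QH(X)\cong Z(\iota,k)$ in types $B$ and $C$, and
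$\Spec QH(X)\cong Z_D(\iota,k)$ in type $D$.
\end{proposition}

\begin{proof}
Give $e_i$ and $m_i$ degree $i$, and give $\varepsilon$ degree $l+1$. Both
sides of \eqref{eq:identity} are even in $t$. Thus $Z(\iota,k)$ is defined by
$k+l$ equations in $k+l$ variables, whose terms of highest degree are
$[me\bar e]_{2r}$ for $1\le r\le k+l$. For $Z_D(\iota,k)$ we add one variable
and the equation $\varepsilon e_k=0$, which implies the vanishing of the
coefficient of $t^{2(k+l+1)}$. The identity $me\bar e=1$ forces $e=m=1$, so in
both cases the terms of highest degree form a regular sequence. Hence the
coordinate ring $A$ has the same finite, positive dimension as the graded ring
defined by these terms.

For the variety $X$ we have $l=n-k$ in types $B$ and $C$, and $l=n-k-1$ in
type $D$. The graded ring is then Borel's presentation of $H^*(X;\C)$, so
$\dim A=\dim QH(X)$. It remains to construct a surjection $QH(X)\to A$.

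In type $C$ we send $\sigma$ to $m\bar e$, which has degree at most $\iota-1$.
By \eqref{eq:identity},
\[
e\sigma\equiv 1 \bmod t^\iota, \qquad
\sigma\bar\sigma=m-c\left(t^\iota\sigma+(-t)^\iota\bar\sigma\right).
\]
In types $B$ and $D$ we send $\sigma$ to $m\bar e+t^\iota$, and $\varepsilon$
to $\varepsilon$. This polynomial has degree at most $\iota$, since
$\varepsilon e_k=0$ in type $D$. Now \eqref{eq:identity} gives
\[
e\sigma=1-\bar\varphi, \qquad \sigma\bar\sigma=m+(-1)^\iota t^{2\iota},
\]
and in particular $1/\sigma\equiv e+ct^\iota \bmod t^{\iota+1}$. In each type
these formulae imply the relations of Theorem \ref{thm:BKT}. They also show
that $e_r=s_r$ for $r\le k$ and $m_{2r}=[\sigma\bar\sigma]_{2r}$ for $r\le l$.
Therefore the homomorphism is surjective.
\end{proof}

\section{Tangent spaces}
\label{sec:tangent}
Here we describe the first order deformations of a point of $Z(\iota,k)$. No
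assumption on the size of $\iota$ is made in this section. We write
$\theta=t\,d/dt$.

\subsection{Immersed points}
For a complex point $(e,m)$ of $Z(\iota,k)$ we set
\[
g=(\iota+\theta)e=t^{-\iota}\,\theta\varphi .
\]
We have $g(0)=\iota$ and $\deg g=\deg e$.

\begin{definition}
The point $(e,m)$ is \emph{immersed} if $g$ and $\bar g$ have no common root.
Equivalently, $(\varphi,\bar\varphi)\colon\C^\times\to\C^2$ is an immersion.
\end{definition}

\begin{lemma}
\label{lem:simple}
The polynomials $e$ and $\bar e$ have no common root. If $(e,m)$ is immersed,
then the roots of $e$ are simple.
\end{lemma}

\begin{proof}
At a common root of $e$ and $\bar e$, the identity \eqref{eq:identity} would
read $0=1$. The same identity shows that $e$ divides $1-\bar\varphi$. Hence
both $\theta\varphi$ and $\theta\bar\varphi$ vanish at a multiple root of $e$.
\end{proof}

\subsection{Deformations are reparametrizations}
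The proof below follows the usual argument for the rigidity of rational curves
on a symplectic surface. Our surface is $x+y+xyz=1$, with the form
$d\log x\wedge d\log y$.

\begin{proposition}
\label{prop:tangent}
The Zariski tangent space of $Z(\iota,k)$ at $(e,m)$ has dimension at least
\[
\min\left(\left\lfloor \frac{k-\deg e}{2}\right\rfloor,\
l-\frac{\deg m}{2}\right),
\]
with equality if $(e,m)$ is immersed.
\end{proposition}

\begin{proof}
Set $\mu=(-1)^\iota t^{-2\iota}m$, so that \eqref{eq:identity} becomes
\begin{equation}
\label{eq:surface}
\varphi+\bar\varphi+\mu\varphi\bar\varphi=1 .
\end{equation}
Let $w$ be an even polynomial with $w(0)=0$. The derivation $w\theta$ commutes
with the bar. Applying it to \eqref{eq:surface}, we see that
\begin{equation}
\label{eq:w}
\dot e=wg, \qquad \dot m=w\cdot(\theta-2\iota)m
\end{equation}
solves the linearized equation. If $w\neq 0$, these polynomials have degrees
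$\deg w+\deg e$ and $\deg w+\deg m$, because $\deg m<2\iota$. So \eqref{eq:w}
is a tangent vector exactly when
$\deg w\le\min(k-\deg e,\,2l-\deg m)$. This proves the inequality.

Now let $(\dot e,\dot m)$ be any tangent vector. It induces variations of
$\varphi$, $\bar\varphi$ and $\mu$, which we also denote by a dot. Put
\[
\{F,G\}=\dot F\,\theta G-\dot G\,\theta F, \qquad
\eta=\frac{\{\varphi,\bar\varphi\}}{\varphi\bar\varphi}.
\]
Taking the bracket of $\varphi$ with \eqref{eq:surface} gives
\begin{equation}
\label{eq:eta}
(1+\mu\varphi)\,\eta=-\{\varphi,\mu\}.
\end{equation}
We claim that the rational function $\eta$ is zero.
\begin{itemize}
\item
It vanishes at $t=0$, since $\dot\varphi/\varphi=\dot e/e$ vanishes there and
$\theta\varphi/\varphi$ is regular.
\item
It is regular at the roots of $e$ by \eqref{eq:eta}, since $1+\mu\varphi$
takes the value $1$ there. As $\bar\eta=-\eta$, it is also regular at the
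roots of $\bar e$.
\item
It is bounded as $t\to\infty$. Indeed,
$1+\mu\varphi=(1-\varphi)/\bar\varphi$ tends to $\pm1$, and
$\{\varphi,\mu\}$ is a Laurent polynomial of degree at most
$(\iota+k)+(2l-2\iota)\le 0$.
\end{itemize}
There are no other possible poles, and the claim follows.

Set $w=\dot\varphi/\theta\varphi=\dot e/g$. The vanishing of $\eta$ says that
$w=\bar w$. By \eqref{eq:eta} we also have $\dot\mu=w\,\theta\mu$. Thus
\eqref{eq:w} holds for an even rational function $w$ with $w(0)=0$. A finite
pole of $w$ is a root of both $g$ and $\bar g$. Hence $w$ is a polynomial if
$(e,m)$ is immersed, and equality holds.
\end{proof}

\subsection{The even orthogonal case}

\begin{proposition}
\label{prop:typeD}
Let $k\ge2$ and let $\iota-k$ be odd.
\begin{enumerate}
\item If $Z(\iota,k)$ has a point with $\deg e<k$, then $Z_D(\iota,k)$ is not
reduced.
\item If it has no such point, and all points of $Z(\iota,k)$ and
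$Z(\iota,k-1)$ are immersed, then $Z_D(\iota,k)$ is reduced.
\end{enumerate}
\end{proposition}

\begin{proof}
The points of $Z_D(\iota,k)$ with $e_k=\varepsilon=0$ are the points of
$Z(\iota,k)$ with $\deg e<k$. The equations involve $\varepsilon$ only through
$\varepsilon^2$ and $\varepsilon e_k$, so $\partial/\partial\varepsilon$ is a
tangent vector at such a point. This proves (1).

Under the assumptions of (2), the open sets $\{e_k\ne0\}$ and
$\{\varepsilon\neq0\}$ cover $Z_D(\iota,k)$. The first is isomorphic to the
open subscheme of $Z(\iota,k)$ on which $e$ has maximal degree. The second is
an \'etale double cover of the open subscheme of $Z(\iota,k-1)$ on which $m$
has maximal degree. Both are reduced by Proposition \ref{prop:tangent}.
\end{proof}

\section{Arithmetic of the Chern roots}
\label{sec:roots}
In this section $(e,m)$ is a complex point of $Z(\iota,k)$. We show that it is
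immersed when $\iota$ is large, and we determine when the leading even
coefficients of $e$ can vanish.

\subsection{Integrality and size}
Set $\kappa=\deg e$ and write $e(t)=\prod_{i=1}^\kappa(1-x_it)$ with
$x_i\ne0$. Since $Z(\iota,k)$ is finite and defined over $\Q$, the $x_i$ are
algebraic numbers, and each Galois conjugate of $(e,m)$ is again a point of
$Z(\iota,k)$. Substituting $t=1/x_i$ in \eqref{eq:identity}, we obtain
\begin{equation}
\label{eq:roots}
\prod_{j=1}^\kappa(x_i+x_j)=(-1)^\iota x_i^{\iota+\kappa},
\qquad 1\le i\le\kappa .
\end{equation}

\begin{lemma}
\label{lem:size}
The numbers $x_i^\iota/2$, and hence the $x_i$, are algebraic integers. Every
conjugate of $x_i$ has absolute value at most $2^{k/\iota}$.
\end{lemma}

\begin{proof}
Fix an absolute value on the field of algebraic numbers, and choose $i$ such
that $|x_i|$ is maximal. If the absolute value is non-archimedean, then
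\eqref{eq:roots} gives $|x_i|^\iota\le|2|$, because the factor with $j=i$ is
$2x_i$. If it is given by a complex embedding, then \eqref{eq:roots} gives
$|x_i|^\iota\le2^\kappa$.
\end{proof}

\subsection{Absence of cusps}

\begin{proposition}
\label{prop:immersed}
If $\iota>k\,4^{k^2}$ or $k\le3$, then every point of $Z(\iota,k)$ is immersed.
\end{proposition}

\begin{proof}
Suppose that $g$ and $\bar g$ have a common root. It is non-zero, and we write
it as $1/v$. If $e(1/v)\ne0$, the equation $g(1/v)=0$ reads
\[
\iota=\sum_{i=1}^\kappa\frac{x_i}{v-x_i}.
\]
Since $|x_i|\le2$, there is an $i$ with $|v-x_i|\le2k/\iota$. This is also
true if $e(1/v)=0$. The same argument for $-v$ gives a $j$ with
$|v+x_j|\le2k/\iota$, so that $|x_i+x_j|\le4k/\iota$. Therefore
\[
\Bigl|\prod_{1\le i,j\le\kappa}(x_i+x_j)\Bigr|\le\frac{k\,4^{k^2}}{\iota}.
\]
The conjugates of $(e,m)$ are not immersed either, so this estimate holds for
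all conjugates of the product. By \eqref{eq:roots} and Lemma \ref{lem:size},
the product is a non-zero algebraic integer. Its norm has absolute value at
least $1$, and hence $\iota\le k\,4^{k^2}$.

Now let $k\le3$. A common root of $g$ and $\bar g$ is a non-zero common root
of the even and odd parts of $g$. There is none if $\kappa\le1$. There is none
if $\kappa=2$ either, because $e_1\neq0$ by Lemma \ref{lem:simple}. If
$\kappa=3$, a common root forces
$(\iota+1)(\iota+2)e_1e_2=\iota(\iota+3)e_3$, that is,
\[
\rho:=\frac{(x_1+x_2)(x_1+x_3)(x_2+x_3)}{x_1x_2x_3}
=\frac{e_1e_2-e_3}{e_3}=-\frac{2}{(\iota+1)(\iota+2)} .
\]
But the product of the three equations \eqref{eq:roots} gives
$\rho^2=\pm\prod_{i=1}^3(x_i^\iota/2)$. So $\rho$ is an algebraic integer by
Lemma \ref{lem:size}, which is a contradiction.
\end{proof}

\subsection{Vanishing sums}
The next lemma is an elementary form of the results on points of small height
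in \cite{Zhang,BZ,Sch}. We include a proof in order to have explicit
constants.

\begin{lemma}
\label{lem:sums}
Let $A$ be a positive integer and set $Q=(2A)!$. Let $z_1,\dots,z_s$ be
non-zero algebraic integers, $s\le A$, all of whose conjugates have absolute
value at most $2^{1/(AQ)}$. If $z_1+\dots+z_s=0$, then for each coset of the
group of roots of unity, the $z_i$ lying in that coset have sum zero.
\end{lemma}

\begin{proof}
Put $S_r=\sum_iz_i^r$. We show by induction that $S_r=0$ for all positive
$r\le AQ$ prime to $Q$. The case $r=1$ is the hypothesis. Otherwise write
$r=pr'$ with $p$ prime, so that $p>2A$. We have
$S_r\equiv S_{r'}^p=0 \bmod p$ in the ring of algebraic integers. Thus $S_r/p$
is an algebraic integer whose conjugates have absolute value at most
$2A/p<1$, and it must vanish.

Taking $r=1+uQ$, we find that $\sum_iz_i\,(z_i^Q)^u=0$ for $0\le u<s$. By the
invertibility of the Vandermonde matrix, the $z_i$ with a given value of
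$z_i^Q$ have sum zero. The terms in one coset form a union of such groups.
\end{proof}

\subsection{Cyclic symmetry}
We write $f_+$ and $f_-$ for the even and odd parts of a polynomial $f$. The
following is the main result of this section.

\begin{proposition}
\label{prop:symmetry}
Suppose that $\iota\ge n_0(k)$ and that $\kappa=\deg e$ is odd. Set
$\delta=\kappa-\deg e_+$. Then $\kappa$ and $\iota$ have a common divisor
$d\ge\delta$.
\end{proposition}

We first prove a lemma on roots of unity. We shall use the following
observation. If $P(t)=\prod_{i=1}^s(t-y_i)$, then
\begin{equation}
\label{eq:oddsums}
(-1)^s\frac{P(-t)}{P(t)}
=\exp\Bigl(\sum_{r\text{ odd}}\frac{2}{r\,t^{r}}\sum_{i=1}^sy_i^r\Bigr)
\end{equation}
near $t=\infty$. Hence if the left-hand side is $1+O(t^{-b})$, then
$\sum_iy_i^r=0$ for all odd $r$ with $0<r<b$.

\begin{lemma}
\label{lem:unity}
Let $y_1,\dots,y_s$ be roots of unity with distinct squares, $s\ge1$, and set
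$P(t)=\prod_i(t-y_i)$. Assume that $|P(-y_i)|$ does not depend on $i$. If $s$
is even, assume also that all $y_i$ have odd order. Then there is an odd $d$
such that $P\in\C[t^d]$ and $\sum_iy_i^{-d}\neq0$.
\end{lemma}

\begin{proof}
Write $P_-(t)=tB(t^2)$, so that $\deg B\le(s-1)/2$. Since
$P(-y_i)=-2P_-(y_i)$, the number $\gamma=|B(y_i^2)|$ does not depend on $i$.
It is positive, because no two of the $y_i$ are opposite. On the unit circle,
$|B(u)|^2-\gamma^2$ is a Laurent polynomial in $u$ with exponents between
$-\deg B$ and $\deg B$. It has $s>2\deg B$ distinct zeros, so it vanishes
identically. It follows that $B$ is a monomial, that is, $P_-=\beta t^d$ with
$d$ odd and $\beta\ne0$.

The roots of $P$ lie on the unit circle, and therefore
\begin{equation}
\label{eq:inversive}
[P]_r=0 \iff [P]_{s-r}=0 .
\end{equation}
If $s$ is odd, then $d=s$, and \eqref{eq:inversive} shows that $P=t^d+P(0)$.

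If $s$ is even, then \eqref{eq:inversive} shows that $s=2d$. We have
$P(-t)/P(t)=1+O(t^{-d})$, so $\sum_iy_i^r=0$ for odd $r$ with $0<r<d$. As the
$y_i$ have odd order, there is a Galois automorphism which squares all of
them. Hence $\sum_iy_i^r=0$ for all $0<r<d$. Newton's identities and
\eqref{eq:inversive} now give $P=t^{2d}+\beta t^d+P(0)$.

In both cases $\sum_iy_i^{-d}=-d\beta/P(0)\ne0$.
\end{proof}

\begin{remark}
The assumption on the orders cannot be dropped. The polynomial
$t^6+t^4+t^3+t^2+1$, whose roots are the primitive fifth and sixth roots of
unity, satisfies all the other assumptions.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:symmetry}]
Set $A=2^{k+1}$ and $Q=(2A)!$. Then $n_0(k)=(4A)!$ exceeds both $k\,4^{k^2}$
and $k^3AQ$. By Proposition \ref{prop:immersed} and Lemma \ref{lem:simple},
the numbers $x_i^2$ are distinct. By Lemma \ref{lem:size}, we may apply Lemma
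\ref{lem:sums} to any vanishing sum of at most $A$ terms, each of which is a
root of unity times a monomial of degree at most $k^2$ in the $x_i$.

Consider the multiplicative group generated by the $x_i$ and all roots of
unity. Its quotient by the roots of unity is free abelian of finite rank. So
we can choose a homomorphism $\lambda$ from this group to $\R$ whose kernel
consists of the roots of unity. Let $I$ be the set of indices $i$ for which
$\lambda(x_i)$ is minimal, and put
\[
s=|I|, \qquad H_i=\prod_{j\in I}(x_i+x_j)\neq0 \qquad (i\in I).
\]

We first show that certain power sums over $I$ vanish. The polynomial $e$ has
odd degree and roots $1/x_i$, and $-\bar e/e=1-2e_+/e=1+O(t^{-\delta})$. By
\eqref{eq:oddsums} we have $\sum_{i=1}^\kappa x_i^{-r}=0$ for odd $r$ with
$0<r<\delta$. Multiply this by $(x_1\cdots x_\kappa)^r$ and apply Lemma
\ref{lem:sums}, noting that $r<k$. We obtain
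\begin{equation}
\label{eq:classwise}
\sum_{i\in I}x_i^{-r}=0 \qquad\text{for odd $r$ with $0<r<\delta$}.
\end{equation}

Next we extract from \eqref{eq:roots} equations that involve only the indices
in $I$. Let $i,i'\in I$, so that $\zeta=x_i/x_{i'}$ is a root of unity. We have
\[
\prod_{j=1}^\kappa(x_i+x_j)-\zeta^{\iota+\kappa}\prod_{j=1}^\kappa(x_{i'}+x_j)=0 .
\]
Expanding the products gives a sum of $2^{\kappa+1}\le A$ terms. By Lemma
\ref{lem:sums}, the terms with any given value of $\lambda$ have sum zero. The
largest value is attained exactly by the terms which take $x_j$ from every
factor with $j\notin I$. The smallest is attained exactly by those which take
$x_i$, respectively $x_{i'}$, from every such factor. These two values give
\[
H_i=\zeta^{\iota+\kappa}H_{i'}, \qquad
x_i^{\kappa-s}H_i=\zeta^{\iota+\kappa}x_{i'}^{\kappa-s}H_{i'},
\]
where the two equations coincide if $s=\kappa$. Thus
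\begin{equation}
\label{eq:extreme}
H_i=\zeta^{\iota+\kappa}H_{i'}, \qquad \zeta^{\kappa-s}=1 .
\end{equation}

Fix $i'\in I$, and set $y_i=x_i/x_{i'}$ and $P(t)=\prod_{i\in I}(t-y_i)$. We
have $H_i=(-x_{i'})^sP(-y_i)$, so $|P(-y_i)|$ does not depend on $i\in I$ by
\eqref{eq:extreme}. If $s$ is even, then $\kappa-s$ is odd, and
\eqref{eq:extreme} shows that the $y_i$ have odd order. Lemma \ref{lem:unity}
therefore provides an odd $d$ with $P\in\C[t^d]$ and
$\sum_{i\in I}x_i^{-d}\ne0$. Comparing with \eqref{eq:classwise}, we find
$d\ge\delta$.

Finally, let $\zeta$ be a primitive $d$th root of unity. Since $P(1)=0$ and
$P\in\C[t^d]$, there is an $i\in I$ with $y_i=\zeta$, and for this index we
have $H_i=H_{i'}$. By \eqref{eq:extreme}, $d$ divides $\iota+\kappa$ and
$\kappa-s$. It also divides $s=\deg P$. Hence it divides $\kappa$ and $\iota$.
\end{proof}

\section{The criterion for semisimplicity}
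\label{sec:criterion}
We now return to the isotropic Grassmannian $X$ of \S\ref{subsec:isotropic}
and identify $\Spec QH(X)$ with $Z(\iota,k)$ or $Z_D(\iota,k)$ by Proposition
\ref{prop:spectrum}.

\subsection{Statement}

\begin{theorem}
\label{thm:main}
Let $X$ be an isotropic Grassmannian as in \S\ref{subsec:isotropic}.
\begin{enumerate}
\item If $\iota$ is odd, or if $X$ has an obstructing divisor, then $QH(X)$ is
not semisimple.
\item Suppose that $n\ge n_0(k)$ or $k\le3$. If $\iota$ is even and $X$ has no
obstructing divisor, then $QH(X)$ is semisimple.
\end{enumerate}
\end{theorem}

Part (1) is proved in \S\ref{subsec:necessity} and part (2) in
\S\ref{subsec:sufficiency}.

\subsection{Construction of non-reduced points}
\label{subsec:necessity}
Recall that $2l$ is the largest even integer not exceeding $\iota-k$, and that
$\deg m$ is even. By Propositions \ref{prop:tangent} and \ref{prop:typeD}, it
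is enough to find a point $(e,m)$ of $Z(\iota,k)$ such that
\begin{equation}
\label{eq:drop}
\begin{cases}
\deg e\le k-2 \ \text{ and } \ \deg m\le\iota-k-2 & \text{in types $B$ and $C$}, \\
\deg e\le k-1 & \text{in type $D$}.
\end{cases}
\end{equation}
If $\iota$ is odd, then $e=m=1$ is such a point.

Suppose that $\iota$ is even and that $d$ is an obstructing divisor. Write
$\iota=d\iota_1$ and $k=dk_1+a$ as in Definition \ref{def:obstructing}. Then
$\iota_1$ is even, $k_1$ is odd, and $\iota_1>k_1$. By Proposition
\ref{prop:spectrum} there is a point $(e',m')$ of $Z(\iota_1,k_1)$. Since $d$
is odd, the polynomials $e(t)=e'(t^d)$ and $m(t)=m'(t^d)$ satisfy
\eqref{eq:identity}. Their degrees are bounded as follows:
\[
\deg e\le k-a, \qquad
\deg m\le d(\iota_1-k_1-1)=\iota-k-(d-a).
\]
Hence $(e,m)$ is a point of $Z(\iota,k)$, and the conditions on $a$ give
\eqref{eq:drop}. This proves part (1).

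\begin{remark}
For $IG(7,16)$ we have $\iota=10$ and $d=5$. The construction gives the
non-reduced points $e=1\pm\sqrt2\,t^5$, $m=1$.
\end{remark}

\subsection{Reducedness}
\label{subsec:sufficiency}
Assume that $\iota$ is even, that $n\ge n_0(k)$ or $k\le3$, and that $QH(X)$
is not semisimple. By Proposition \ref{prop:immersed}, all points of
$Z(\iota,k)$ and $Z(\iota,k-1)$ are immersed. Propositions \ref{prop:tangent}
and \ref{prop:typeD} then show that $Z(\iota,k)$ has a point $(e,m)$
satisfying \eqref{eq:drop}. Set
\[
\kappa=\deg e, \qquad a=k-\kappa, \qquad \delta=\kappa-\deg e_+ .
\]
As $\iota$ is even, \eqref{eq:identity} reads $me\bar e=1-2t^\iota e_+$.
Comparing degrees, we get $\deg m+2\kappa=\iota+\deg e_+$, that is,
\[
\delta=a+(\iota-k-\deg m).
\]
In type $D$ the number $\iota-k$ is odd, so $\deg m\le\iota-k-1$. Together
with \eqref{eq:drop}, this gives
\begin{equation}
\label{eq:gap}
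\begin{cases}
2\le a\le\delta-2 & \text{in types $B$ and $C$}, \\
1\le a\le\delta-1 & \text{in type $D$}.
\end{cases}
\end{equation}
In particular $\delta\ge2$. Hence $\kappa$ is odd and
$3\le\kappa<k$, which is impossible if $k\le3$.

We are left with the case $n\ge n_0(k)$. By Proposition \ref{prop:symmetry},
$\kappa$ and $\iota$ have a common divisor $d\ge\delta$. Both $d$ and
$k_1=\kappa/d$ are odd, and $k=dk_1+a$. The inequalities \eqref{eq:gap} now
say that $d$ is an obstructing divisor of $X$. This proves part (2), and with
it Theorem \ref{thm:main}. \qed

\end{document}
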